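\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,slashed}
\usepackage[hidelinks]{hyperref}

\newtheorem{MainTheorem}{Theorem}
\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Proposition}[Lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{Definition}[Lemma]{Definition}
\newtheorem{Remark}[Lemma]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\sT}{\mathsf{T}}
\newcommand{\su}{\mathsf{u}}
\newcommand{\pd}{\partial}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\Dir}{\slashed{\nabla}}
\newcommand{\eps}{\epsilon}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\re}{\operatorname{Re}}
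\newcommand{\Cl}{\mathrm{Cl}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\title[Convergence of the Nicolai Map]{Convergence and Continuation of the\\ Nicolai Map for Super Yang-Mills Theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Nicolai map is a change of variables that turns pure super Yang-Mills theory into a free theory. It is defined as a formal power series in the coupling constant. We prove that in Landau gauge this series converges, in a scale-invariant norm and with a radius independent of the gauge group. This holds for the theories in dimensions $3,4,6,10$ and their reductions to three or more dimensions. For the four-dimensional $\mathcal N=1$ theory we continue the sum to large fields. It becomes a real analytic diffeomorphism from the gauge orbits with action below a threshold onto a ball of free Maxwell fields, and the threshold lies between one and two instanton actions. We also sum the chiral version of the map: it is the self-dual curvature in a suitable gauge.
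\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Pure super Yang-Mills theory becomes a theory of the gauge field $A$ alone once the gluinos and ghosts are integrated out. Nicolai \cite{Nic} discovered that the resulting formal measure is Gaussian in suitable variables. There is a nonlocal transformation $A\mapsto T_gA$, depending on the coupling constant $g$, which preserves the gauge condition, sends the Yang-Mills action to the Maxwell action, and has as its Jacobian the product of the gluino Pfaffian and the Faddeev-Popov determinant. Flume, Dietz and Lechtenfeld \cite{FL,DL} showed that $T_g$ is generated by a flow in the coupling constant. In Landau gauge their construction applies in each of the critical dimensions $D=3,4,6,10$, and hence to the $\mathcal N=4$ theory by dimensional reduction \cite{ALMNPP,NP}. The coefficients of $T_g$ are sums of tree diagrams and have been worked out to fourth order \cite{MN}. In four dimensions there is also a chiral version of the map, whose second order term vanishes \cite{LR2}.

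These are all statements about formal power series, and it is natural to ask whether there is an actual map behind them. Lechtenfeld \cite{Lec} obtained a nonzero radius of convergence in supersymmetric quantum mechanics, by counting and estimating trees. He expected the same to hold in higher dimensions, and in particular for super Yang-Mills theory. Lechtenfeld and Nicolai \cite{LN} showed that the Jacobian has a convergent expansion in the supermembrane matrix model, and argued for the same in regularized gauge theories. As Malcha points out \cite[\S3.4.2]{Mal}, this does not imply that the map itself converges. To our knowledge, convergence has remained open for super Yang-Mills theory, as has the existence of the map for large fields.

In this paper we prove convergence, and in four dimensions we construct the map for all topologically trivial fields up to the action of an instanton. We do not estimate individual trees. Instead we treat the coupling flow as an ordinary differential equation in a Banach space. Up to a rescaling and a gauge transformation, it is the flow of a gauge-invariant vector field $X$ built from the gluino propagator. The action $S$ satisfies $XS=2S$, and the Nicolai map is the change of variables that makes $X$ linear.

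We now state our results; precise definitions are in Section \ref{Sec:Setup}. We work in Euclidean signature, with a compact gauge group $G\subset U(N)$. The gauge field has $D$ components and depends on $d\le D$ coordinates, so that the $\mathcal N=4$ theory is the case $D=10$, $d=4$. Write $S_g$ for the Yang-Mills action at coupling $g$, put $S=S_1$, and let
\begin{equation}\label{eq:series}
T_gA=\sum_{n\ge0}g^nT_n(A)
\end{equation}
be the Nicolai series in Landau gauge. It depends on a normalized trace $\tau$ on gamma matrices. Let $\|A\|$ denote the norm in the Lorentz space $L^{d,2}(\R^d)$, with matrices measured in the operator norm. This space is scale-invariant and contains the critical Sobolev space $\dot H^{d/2-1}$.

\begin{MainTheorem}\label{Thm:1}
Let $3\le d\le D$. There is $\rho>0$, depending only on $d$, $D$ and $\tau$, such that
\[
\|T_n(A)\|\le 2\rho^{-n}\|A\|^{n+1}
\]
for all $n$ and all divergence-free $A\in L^{d,2}$. The coefficients of $T_g^{-1}$ obey the same bound. Hence both series converge for $|g|\,\|A\|<\rho$. If in addition $A\in\dot H^1$, they converge in $\dot H^1$ too, and $S_0(T_gA)=S_g(A)$.
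\end{MainTheorem}

No ultraviolet or infrared cutoff is used, and $\rho$ is independent of $N$. By homogeneity $T_gA=g^{-1}T(gA)$ for a single map $T$, so from now on we set $g=1$.

For the remaining results let $D=d=4$, and let $G$ be simple, with the inner product normalized so that an instanton has action $8\pi^2$. The trace $\tau=\tau_\theta$ now depends on a real parameter. The standard map has $\theta=0$ and the chiral map has $\theta=1$. Let $\cA$ be the space of finite action connections defined in (\ref{eq:spaces}), and $\cG$ the group of gauge transformations equal to the identity at infinity. Let $\cA_L\subset\cA$ be the Hilbert space of divergence-free fields in $\dot H^1$, and put
\[
\cA_E=\{A\in\cA: S(A)<E\},\qquad \cB_E=\{a\in\cA_L:S_0(a)<E\}.
\]
Finally, let $E_*$ be the level of the action at which the gluino propagator ceases to be uniformly bounded (Definition \ref{Def:E}).

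\begin{MainTheorem}\label{Thm:2}
We have $8\pi^2\le E_*\le16\pi^2$. For each $\theta\in\R$ there is a real analytic diffeomorphism
\[
(\su,\sT):\cA_{E_*}\longrightarrow\cG\times\cB_{E_*}
\]
such that
\begin{enumerate}
\item $\su(u\cdot A)=u\,\su(A)$ and $\sT(u\cdot A)=\sT(A)$ for all $u\in\cG$;
\item $S_0(\sT(A))=S(A)$;
\item near the origin of $\cA_L$, the map $\sT$ is the sum $T$ of the Nicolai series.
\end{enumerate}
\end{MainTheorem}

Restoring the coupling, the Nicolai map thus exists and is invertible on all gauge orbits with $S_g<8\pi^2/g^2$. No gauge condition is imposed on $A$. Theorem \ref{Thm:2} is also a global Morse lemma: below the threshold, the orbit space is a ball on which the Yang-Mills functional is exactly quadratic.

\begin{MainTheorem}\label{Thm:3}
For $\theta=1$ and $A\in\cA_{E_*}$ we have
\begin{equation}\label{eq:closed}
\big(\dd\,\sT(A)\big)^+=\su(A)^{-1}F_A^+\,\su(A).
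\end{equation}
Consequently the submanifold $\Sigma=\{\su=1\}$ meets each gauge orbit in $\cA_{E_*}$ exactly once, and $A\mapsto F_A^+$ is a real analytic diffeomorphism from $\Sigma$ onto the ball $\|B\|_2^2<E_*$ in the space of $\g$-valued self-dual $2$-forms.
\end{MainTheorem}

So in the gauge $\Sigma$ the chiral map is local and quadratic. For small Landau gauge fields we will find $\su(A)=1+O(A^3)$, so (\ref{eq:closed}) explains the vanishing of $T_2$ observed in \cite{LR2}. Local variables made of field strengths were sought in \cite{DFFV}, and their relation to the nonlocal map was left open in \cite{ALMNPP}. Equation (\ref{eq:closed}) gives such a relation in Euclidean signature.

\medskip
\noindent\textbf{Example.} Let $G=SU(2)$, viewed as the unit quaternions, and identify $\R^4$ with $\HH$. Put $q=x/|x|$ and $y=\log|x|$. The group $SU(2)\times SU(2)$ acts on $\HH$ by $x\mapsto lx\bar r$, and on $\g$ by conjugation with $l$. The invariant connections are
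\begin{equation}\label{eq:ansatz}
A=w(y)\,q\,\dd\bar q ,
\end{equation}
since the stabilizer of a point $x\neq0$ fixes only a line in $T_x^*\R^4\otimes\g$. They are divergence-free, and lie in $\cA$ when $w\in H^1(\R)$. At $x=1$ we have $F_{0i}=-w'e_i$ and $F_{jk}=-2w(1-w)e_i$, where $(ijk)$ is cyclic and the imaginary units $e_i$ have $|e_i|^2=4$. Hence $F^+$ is a fixed invariant form times
\begin{equation}\label{eq:Riccati}
\beta=w'+2w(1-w),\qquad\text{and}\qquad \|F^+\|_2^2=12\pi^2\int_\R\beta^2\,dy .
\end{equation}
The flow of $X$ preserves the invariant connections, and this gives $\su(A)=1$. By (\ref{eq:closed}), the chiral map replaces $w$ by the solution of $\tilde w'+2\tilde w=\beta$, namely
\[
\tilde w(y)=w(y)-2\int_{-\infty}^ye^{-2(y-z)}w(z)^2\,dz .
\]
Inverting the map means solving the Riccati equation (\ref{eq:Riccati}) for $w$. This fails when $\beta$ pushes $w$ up to the unstable equilibrium $w=1$, which can be done at a cost arbitrarily close to $16\pi^2$. This is the source of the upper bound on $E_*$. A similar breakdown at the instanton was noted for quantum mechanics in \cite{LR1}.

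\medskip
\noindent\textit{Outline of paper and further remarks.} Section \ref{Sec:Setup} recalls the coupling flow and fixes the function spaces. Section \ref{Sec:Flow} studies the vector field $X$. Its main step is a uniform bound for the gluino propagator below the instanton action. Section \ref{Sec:Proofs} proves the theorems.

Several ideas come from elsewhere. The field $X$ is the gauge-independent part of the flow operator of \cite{DL,ALMNPP,LR2}. Proving a Morse lemma by linearizing an Euler-like vector field is a known method in finite dimensions \cite{Mei}. Fixing a gauge at the endpoint of a flow is the idea behind the caloric gauge \cite{OT}. Refined Kato inequalities were combined with Sobolev inequalities to exclude zero modes in \cite{GKS,FrL}; we need a uniform version of that argument. Theorem \ref{Thm:3} has a two-dimensional model, where the curvature in axial gauge serves as a Gaussian coordinate \cite{Dri,GrKS}.

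Our theorems concern the map on classical fields. They do not construct the quantum theory, and we do not define renormalized determinants. What we prove about the Jacobian is described in Proposition \ref{Prop:det} and Remark \ref{Rem:limits}.

\section{The Setup}\label{Sec:Setup}

Fix an invariant inner product $\ip{\cdot}{\cdot}$ on $\g$, extended bilinearly to the complexification. A gauge field consists of $\g$-valued functions $A_\mu$ on $\R^d$, for $0\le\mu<D$. We put $\pd_\mu=0$ for $\mu\ge d$ and sum over repeated indices. Let
\[
\nabla_\mu=\pd_\mu+[A_\mu,\cdot\,],\qquad F_{\mu\nu}=\pd_\mu A_\nu-\pd_\nu A_\mu+[A_\mu,A_\nu],\qquad S(A)=\tfrac14\int\ip{F_{\mu\nu}}{F_{\mu\nu}}.
\]
Then $S_g(A)=g^{-2}S(gA)$, and $S_0$ is the quadratic part of $S$. We write $\pd\cdot A=\pd_\mu A_\mu$ and $\nabla\cdot a=\nabla_\mu a_\mu$. A prime on a map between Banach spaces denotes its derivative.

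Let $\Cl$ be the Clifford algebra with $\gamma_\mu\gamma_\nu+\gamma_\nu\gamma_\mu=2\delta_{\mu\nu}$, and write $\gamma_{\mu\nu},\gamma_{\mu\nu\sigma},\dots$ for antisymmetrized products. The Dirac operator $\Dir=\gamma_\mu\nabla_\mu$ acts on $\Cl\otimes\g$-valued functions by left multiplication. Put
\[
\slashed A=\gamma_\mu A_\mu,\qquad \slashed F=\tfrac12\gamma_{\mu\nu}F_{\mu\nu},\qquad Q=\tfrac12\gamma_{\mu\nu}[A_\mu,A_\nu].
\]
Let $\tau$ be any linear functional on the even part of $\Cl$ such that
\[
\tau(1)=1,\qquad\tau(\gamma_{\mu\nu})=0.
\]
This covers the normalized traces in the spinor and half-spinor representations, and the formal trace used in \cite{ALMNPP}.

For $\pd\cdot A=0$, define $\Xi$, $W$, $\eps$ and $V$ by
\begin{equation}\label{eq:V}
\Dir\Xi=Q,\qquad W_\mu=\tau(\gamma_\mu\Xi),\qquad \pd\cdot\nabla\eps=\pd\cdot W,\qquad V=-W+\nabla\eps .
\end{equation}
Here the gluino propagator $\Dir^{-1}$ and the ghost propagator $(\pd\cdot\nabla)^{-1}$ are expanded around the free ones. With $V_g(A)=g^{-2}V(gA)$, the operator $\pd_g+V_g\cdot\delta/\delta A$ is the coupling flow operator of \cite[\S1.3]{ALMNPP}. The Nicolai series (\ref{eq:series}) is the unique formal solution of
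\begin{equation}\label{eq:defT}
\pd_gT_g(A)+T_g'(A)V_g(A)=0,\qquad T_0(A)=A .
\end{equation}

We will use O'Neil's inequalities \cite{ON} for $d\ge3$, in the form
\begin{equation}\label{eq:ONeil}
\|f_1f_2\|_{d/2,1}\le C\|f_1\|_{d,2}\|f_2\|_{d,2},\qquad
\|\Delta^{-1}f\|_\infty+\|\pd\Delta^{-1}f\|_{d,2}\le C\|f\|_{d/2,1}.
\end{equation}
The second uses only the pointwise bounds $|x|^{2-d}$ and $|x|^{1-d}$ on the kernels. Hence both hold for matrix-valued functions, in the operator norm, with constants independent of $N$. The space $\dot H^1$ is the completion of $C_c^\infty$ in the norm $\|\pd f\|_2$. It embeds in $L^{2d/(d-2)}$.

\subsection{Four dimensions}\label{Sec:4d}
Now let $D=d=4$, and let $G$ be connected and simple. Normalize the long roots to have length one, so that $|[a,b]|\le|a||b|$. Let $|F^\pm|^2=\frac12\sum_i|F_{0i}\pm F_{jk}|^2$, where $(ijk)$ is always a cyclic permutation of $(123)$. For $A\in\dot H^1$ the integral of $\ip{F}{{*F}}$ vanishes, by density of $C_c^\infty$. Therefore
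\[
S(A)=\|F^+\|_2^2=\|F^-\|_2^2 .
\]
We have $\dot H^1\subset L^{4,2}$, and the sharp Sobolev inequality \cite{Tal} reads
\begin{equation}\label{eq:Sob}
\|\pd f\|_2^2\ge\kappa\|f\|_4^2,\qquad \kappa^2=32\pi^2/3 .
\end{equation}

Let $e_0=1,e_1,e_2,e_3$ be the unit quaternions. We realize the real Clifford algebra as $M_2(\HH)$, and set
\[
\gamma_\mu=\begin{pmatrix}0&e_\mu\\ \bar e_\mu&0\end{pmatrix},\qquad
\tau_\theta\begin{pmatrix}p_1&0\\0&p_2\end{pmatrix}=\frac{1+\theta}2\re p_1+\frac{1-\theta}2\re p_2 .
\]
Thus $\tau_\theta$ is the normalized Dirac trace with $1+\theta\gamma_5$ inserted, the Euclidean form of the family in \cite{LR2}.

Gauge transformations with two derivatives in $L^2$ need not be continuous, so we ask for slightly more. Let $\cZ=\Delta^{-1}L^{2,1}$, with norm $\|\Delta f\|_{2,1}$. Its elements are continuous, vanish at infinity, and have gradient in $\dot H^1$. By (\ref{eq:ONeil}), the matrix-valued functions in $\cZ$ form a Banach algebra. Define
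\begin{equation}\label{eq:spaces}
\cG=\{u:\R^4\to G\ :\ u-1\in\cZ\},\qquad \cA=\{A\in\dot H^1:\pd\cdot A\in L^{2,1}\}.
\end{equation}
Then $\cG$ is a real analytic Banach Lie group with Lie algebra $\cZ\otimes\g$, and $\cA=\cA_L\oplus\dd(\cZ\otimes\g)$ is a Banach space. Again by (\ref{eq:ONeil}), the action $u\cdot A=uAu^{-1}-\dd u\,u^{-1}$ of $\cG$ on $\cA$ is real analytic.

\begin{Definition}\label{Def:E}
The \emph{threshold} $E_*$ is the supremum of those $E$ for which there is a constant $C_E$ with
\begin{equation}\label{eq:coercive}
\|\nabla\Psi\|_2\le C_E\|\Dir\Psi\|_2
\end{equation}
for all $\Cl\otimes\g$-valued $\Psi\in\dot H^1$ and all $A\in\dot H^1$ with $S(A)\le E$.
\end{Definition}

\section{The Gluino Flow}\label{Sec:Flow}

The vector field we need is
\begin{equation}\label{eq:X}
X_\mu(A)=\tau(\gamma_\mu\Psi),\qquad\text{where}\qquad\Dir\Psi=\slashed F .
\end{equation}
The first two lemmas hold for all $3\le d\le D$ and for complex fields.

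\begin{Lemma}\label{Lem:Euler}
Let $A\in L^d\cap\dot H^1$, and let $\Psi\in\dot H^1$ be an odd solution of $\Dir\Psi=\slashed F$. Then
\[
\nabla\cdot X=0,\qquad S'(A)X=2S(A).
\]
\end{Lemma}

\begin{proof}
First, $\nabla\cdot X=\tau(\Dir\Psi)=\tau(\slashed F)=0$. For the second identity, note that
\[
\int\ip{F_{\mu\nu}}{\nabla_\sigma\chi_{\mu\nu\sigma}}=0,\qquad\int\ip{F_{[\mu\nu}}{F_{\sigma\lambda]}}=0
\]
for all totally antisymmetric $\chi\in\dot H^1$. For smooth compactly supported fields these follow from the Bianchi identity and Stokes' theorem, and they extend by continuity. Now multiply $\Dir\Psi=\slashed F$ on the left by $\frac12\gamma_{\mu\nu}$, apply $\tau$, pair with $F_{\mu\nu}$ and integrate. Since
\[
\gamma_{\mu\nu}\gamma_\sigma=\gamma_{\mu\nu\sigma}+\gamma_\mu\delta_{\nu\sigma}-\gamma_\nu\delta_{\mu\sigma},
\]
the left side gives $-\int\ip{F_{\mu\nu}}{\nabla_\mu X_\nu}=-S'(A)X$. On the right side only the part of $\gamma_{\mu\nu}\gamma_{\sigma\lambda}$ symmetric in the two pairs contributes. This part is $\gamma_{\mu\nu\sigma\lambda}-\delta_{\mu\sigma}\delta_{\nu\lambda}+\delta_{\mu\lambda}\delta_{\nu\sigma}$, so the right side gives $-2S(A)$.
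\end{proof}

Let $Y$ be the space of complex divergence-free fields in $L^{d,2}$, and let $Y^1=Y\cap\dot H^1$.

\begin{Lemma}\label{Lem:Landau}
There are $\rho_0,C_0>0$, depending only on $d$, $D$ and $\tau$, with the following properties.
\begin{enumerate}
\item On the ball $\|A\|<\rho_0$ in $Y$, the series for $V$ and $\Delta\eps$ converge to holomorphic maps with values in $Y$ and $L^{d/2,1}$, and
\[
\|V(A)\|\le C_0\|A\|^2,\qquad\|\Delta\eps(A)\|_{d/2,1}\le C_0\|A\|^3 .
\]
\item On the part of this ball in $Y^1$, the map $V$ is holomorphic with values in $Y^1$, and $\|\pd V(A)\|_2\le C_1\|A\|\,\|\pd A\|_2$ for a constant $C_1$ that may depend on $G$. Moreover
\begin{equation}\label{eq:XV}
A+V(A)=X(A)+\nabla\eps(A),\qquad S'(A)\big(A+V(A)\big)=2S(A).
\end{equation}
\end{enumerate}
\end{Lemma}

\begin{proof}
With $\slashed\pd^{-1}=\slashed\pd\Delta^{-1}$, the equation for $\Xi$ is
\[
\Xi+\slashed\pd^{-1}\gamma_\mu[A_\mu,\Xi]=\slashed\pd^{-1}Q .
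\]
By (\ref{eq:ONeil}), the second term is an operator of norm at most $C\|A\|$ on $L^{d,2}$, applied to $\Xi$. So for small $\|A\|$ the Neumann series converges, and $\|\Xi\|_{d,2}+\|W\|_{d,2}\le C\|A\|^2$.

We have $\nabla\cdot W=\tau(Q)=0$, so $\pd\cdot W=-[A_\mu,W_\mu]$. Since $\pd\cdot A=0$, the equation for $\eta=\Delta\eps$ becomes
\begin{equation}\label{eq:eta}
\eta+[A_\mu,\pd_\mu\Delta^{-1}\eta]=-[A_\mu,W_\mu].
\end{equation}
By (\ref{eq:ONeil}) its Neumann series converges in $L^{d/2,1}$, and $\|\eta\|_{d/2,1}\le C\|A\|^3$. Hence $\eps\in L^\infty$ and $\pd\eps\in L^{d,2}$, with the same bound. It follows that $V=-W+\pd\eps+[A,\eps]$ lies in $L^{d,2}$, and it is divergence-free by construction. This proves (1). The Lorentz index $2$ is what makes $\eps$ bounded.

For (2), use the formulas
\[
\slashed\pd\Xi=Q-\gamma_\mu[A_\mu,\Xi],\qquad \Delta\eps=-[A_\mu,W_\mu+\pd_\mu\eps],\qquad\pd[A,\eps]=[\pd A,\eps]+[A,\pd\eps].
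\]
Multiplication is bounded from $\dot H^1\times L^d$ to $L^2$. So by (1), the three right sides are holomorphic in $A\in Y^1$ with values in $L^2$, and have norm at most $C\|A\|\|\pd A\|_2$. This gives the claims about $V$.

Finally, $\Dir\slashed A=\pd\cdot A+\slashed F+Q$. Hence $\Psi=\slashed A-\Xi$ solves $\Dir\Psi=\slashed F$, and $X=A-W$. This is the first identity in (\ref{eq:XV}). The second follows from Lemma \ref{Lem:Euler} and $S'(A)\nabla\eps=\frac12\int\ip{F_{\mu\nu}}{[F_{\mu\nu},\eps]}=0$.
\end{proof}

For the rest of this section we are in the setting of Section \ref{Sec:4d}.

\begin{Lemma}[Uniform invertibility]\label{Lem:coercive}
We have $E_*\ge8\pi^2$.
\end{Lemma}

\begin{proof}
The operator $\Dir$ is a direct sum of copies of $\cD=e_\mu\nabla_\mu$ and $\bar\cD=\bar e_\mu\nabla_\mu$, acting on functions $\psi=\psi_\mu e_\mu$ with values in $\HH\otimes\g$. A reflection exchanges the two, so we treat $\cD$. Fix $E<8\pi^2$ and let $S(A)\le E$.

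\emph{Step 1: two basic inequalities.} We have $\bar\cD\cD=\nabla_\mu\nabla_\mu+\cF$, where $\cF=e_i\ad f_i$ and $f_i=F_{0i}-F_{jk}$. By density, for $\psi,\chi\in\dot H^1$,
\begin{equation}\label{eq:Weitz}
\int\ip{\nabla_\mu\psi}{\nabla_\mu\chi}=\int\ip{\cD\psi}{\cD\chi}+\int\ip{\cF\psi}{\chi}.
\end{equation}
A direct computation gives $\ip{\cF\psi}{\psi}=2\ip{f_i}{m_i}$ with $m_i=[\psi_0,\psi_i]+[\psi_j,\psi_k]$. In $\sum|m_i|^2$ the cross terms cancel by the Jacobi identity, so
\begin{equation}\label{eq:38}
\sum_i|m_i|^2=\sum_{\mu<\nu}|[\psi_\mu,\psi_\nu]|^2\le\sum_{\mu<\nu}|\psi_\mu|^2|\psi_\nu|^2\le\tfrac38|\psi|^4 .
\end{equation}
Since $\sum|f_i|^2=2|F^-|^2$, we obtain
\begin{equation}\label{eq:lambda}
|\ip{\cF\psi}{\psi}|\le\lambda|\psi|^2,\qquad\lambda=\sqrt3\,|F^-|,\qquad\|\lambda\|_2\le\sqrt{3E}<\tfrac32\kappa .
\end{equation}

Next let $v=|\psi|$. At a given point, rotate the coordinates so that $\pd v$ points along the first axis. The coefficients of $\cD$ remain unit quaternions. Put $\xi=|\nabla_0\psi|\ge|\pd v|$ and $\omega^2=\sum_i|\nabla_i\psi|^2$. Then $\xi\le\sqrt3\,\omega+|\cD\psi|$, and so $\xi^2\le3\omega^2+2\xi|\cD\psi|$. This gives the refined Kato inequality (compare \cite{Fee})
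\begin{equation}\label{eq:Kato}
|\nabla\psi|^2\ge\tfrac43|\pd v|^2-\tfrac23|\nabla\psi|\,|\cD\psi|\qquad\text{almost everywhere.}
\end{equation}

\emph{Step 2: a scalar limit.} Suppose that (\ref{eq:coercive}) fails. Then there are $A_n$ with $S(A_n)\le E$, and $\psi_n$ with $\|\nabla\psi_n\|_2=1$ and $\|\cD\psi_n\|_2\to0$. The functions $v_n=|\psi_n|$ satisfy $\|\pd v_n\|_2\le1$. By (\ref{eq:Weitz}) and (\ref{eq:lambda}), $\|v_n\|_4$ is bounded away from zero.

A bounded sequence in $\dot H^1(\R^4)$ that does not tend to zero in $L^4$ has a nonzero weak limit after translations, dilations and passage to a subsequence \cite{Ger}. Our hypotheses are invariant under these operations. So we may assume that $v_n\rightharpoonup v\ne0$ in $\dot H^1$, that $v_n\to v$ almost everywhere and in $L^p_{loc}$ for $p<4$, and that $\lambda_n\rightharpoonup\lambda$ in $L^2$. The limit satisfies $\lambda\geq 0$ and $\|\lambda\|_2<\frac32\kappa$.

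Fix $\delta>0$ and $\alpha\in\{\frac13,\frac12\}$. Let $h(t)=(t^2+\delta^2)^{-\alpha}$, so that $th'(t)\ge-2\alpha h(t)$. For $0\le\zeta\in C_c^\infty$, take $\chi=\zeta h(v_n)\psi_n$ in (\ref{eq:Weitz}). The norms $\|\nabla\chi\|_2$ are bounded in $n$, and
\[
\ip{\nabla_\mu\psi_n}{\nabla_\mu\chi}=\zeta h(v_n)|\nabla\psi_n|^2+\zeta v_nh'(v_n)|\pd v_n|^2+h(v_n)v_n\,\pd v_n\cdot\pd\zeta .
\]
By (\ref{eq:lambda}) and (\ref{eq:Kato}), the inequality
\begin{equation}\label{eq:limit}
\big(\tfrac43-2\alpha\big)\int\zeta h(v)|\pd v|^2+\int h(v)v\,\pd v\cdot\pd\zeta\le\int\zeta\lambda\,h(v)v^2
\end{equation}
holds for $(v_n,\lambda_n)$ up to an error $o(1)$. The first term is weakly lower semicontinuous. The functions $h(v_n)v_n$ and $h(v_n)v_n^2$ converge strongly in $L^2_{loc}$, because they grow at most like $v_n^{4/3}$. Hence (\ref{eq:limit}) holds for the limit $(v,\lambda)$.

\emph{Step 3: $v\in L^{8/3}$.} Take $\alpha=\frac12$, drop the first term of (\ref{eq:limit}), and let $\delta\to0$. We get $-\Delta v\le\lambda v$ weakly. Both $v$ and $(-\Delta)^{-1}(\lambda v)$ lie in $\dot H^1$. Testing with the positive part of their difference gives $v\le(-\Delta)^{-1}(\lambda v)$.

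Write $\lambda=\lambda'+\lambda''$ with both terms nonnegative, $\lambda'$ bounded with compact support, and $\lambda''$ small in $L^2$. By the Hardy-Littlewood-Sobolev inequality, the positivity preserving operator $M=(-\Delta)^{-1}\lambda''$ has norm at most $\frac12$ on both $L^4$ and $L^{8/3}$. The function $f=(-\Delta)^{-1}(\lambda'v)$ lies in both spaces. Iterating $v\le f+Mv$ gives $v\le\sum_kM^kf\in L^{8/3}$.

\emph{Step 4: contradiction.} Take $\alpha=\frac13$, and let $\zeta$ be a standard cutoff on a ball of radius $R\to\infty$. The middle term of (\ref{eq:limit}) is at most $\delta^{-2/3}\|v\|_{L^4(|x|>R)}\|\pd v\|_2\|\pd\zeta\|_4$, which tends to zero. Thus, with $v_\delta=\int_0^vh(t)^{1/2}dt\in\dot H^1$,
\[
\tfrac23\kappa\|v_\delta\|_4^2\le\tfrac23\int h(v)|\pd v|^2\le\int\lambda v^{4/3}\le\|\lambda\|_2\|v^{2/3}\|_4^2 .
\]
As $\delta\to0$, the functions $v_\delta$ increase to $\frac32v^{2/3}$. By Step 3, $0<\|v^{2/3}\|_4<\infty$. So $\frac32\kappa\le\|\lambda\|_2$, a contradiction.
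\end{proof}

\begin{Lemma}[Global flow]\label{Lem:flow}
Let $E\le E_*$ be finite. Then $X$ is a real analytic, $\cG$-equivariant vector field on $\cA_E$. Its flow $\Phi_t(A)$ exists for all $t$ with $e^{2t}S(A)<E$, and
\[
S(\Phi_tA)=e^{2t}S(A).
\]
As $t\to-\infty$, $\Phi_tA$ converges in $\cA$ to a flat connection.
\end{Lemma}

\begin{proof}
Multiplication by $A\in L^4$ is compact from $\dot H^1$ to $L^2$. So $\Dir:\dot H^1\to L^2$ is a compact perturbation of the isomorphism $\slashed\pd$. It is injective by (\ref{eq:coercive}) and the inequality $|\pd|\Psi||\le|\nabla\Psi|$. Hence it is invertible, and $X$ is analytic with values in $\dot H^1$ and is equivariant. By Lemma \ref{Lem:Euler}, $\pd\cdot X=-[A_\mu,X_\mu]$, so $X$ is analytic with values in $\cA$. The same lemma gives the formula for the action.

Suppose that $S(A)\le E'<E$. Then
\[
\|\Psi\|_{4,2}\le C\|\pd|\Psi|\|_2\le C\|\nabla\Psi\|_2\le C\,S(A)^{1/2},
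\]
with $C$ depending on $E'$. We also have $\|\pd X\|_2\le C\|\nabla\Psi\|_2+C\|A\|_4\|\Psi\|_4$ and $\|\pd\cdot X\|_{2,1}\le C\|A\|_{4,2}\|\Psi\|_{4,2}$. Together these give
\[
\|X(A)\|_{\cA}\le C\,S(A)^{1/2}\big(1+\|A\|_{\cA}\big).
\]
Along a trajectory, $S^{1/2}$ is a constant times $e^t$, which is integrable at $-\infty$. By Gronwall's inequality, a piece of trajectory on which $S\le E'$ has finite length in $\cA$. It therefore has a limit in $\cA_E$ at each end. At a finite end the trajectory can be continued. At $t=-\infty$ the limit has zero action.
\end{proof}

\begin{Lemma}\label{Lem:slice}
Every flat connection in $\cA$ has the form $u\cdot0$ with $u\in\cG$. If $U$ is a sufficiently small open neighborhood of $0$ in $\cA_L$, then $(u,a)\mapsto u\cdot a$ is a real analytic diffeomorphism from $\cG\times U$ onto an open subset of $\cA$.
\end{Lemma}

\begin{proof}
A flat $L^2$ connection on a cube has the form $-\dd u\,u^{-1}$ for some $u\in H^1$ with values in $G$, unique up to a constant factor \cite{AK}. So a flat $A\in\cA$ has this form on all of $\R^4$. Then $\Delta u=(A_\mu A_\mu-\pd\cdot A)u\in L^{2,1}$. The function $u-\Delta^{-1}\Delta u$ is bounded and harmonic, so it is a constant $c$. This constant is the limit of $u$ at infinity, so $c\in G$. Then $uc^{-1}\in\cG$ is the required gauge transformation.

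The derivative of $(u,a)\mapsto u\cdot a$ at $(1,0)$ is the isomorphism $(\xi,a)\mapsto a-\dd\xi$. By the inverse function theorem and equivariance, the map is a local diffeomorphism on $\cG\times U$. For injectivity, suppose that $u\cdot a=a'$ with $a,a'\in U$. Then $\pd u=ua-a'u$, and so $\Delta u=(\pd_\mu u)a_\mu-a'_\mu\pd_\mu u$. Hence
\[
\|\Delta u\|_2\le C\big(\|a\|_4+\|a'\|_4\big)\|\Delta u\|_2 ,
\]
which forces $u=1$ when $U$ is small.
\end{proof}

We end this section with the cancellation behind the Jacobian property. It is not needed for our theorems, but it shows that this cancellation persists for large fields. Differentiating (\ref{eq:X}) gives $X'(A)=\Pi+K$, where
\[
(\Pi a)_\mu=a_\mu-\tau\big(\gamma_\mu\Dir^{-1}\nabla\cdot a\big),\qquad(Ka)_\mu=-\tau\big(\gamma_\mu\Dir^{-1}\gamma_\nu[a_\nu,\Psi]\big).
\]
The operator $\Pi$ is a projection onto the kernel of $\nabla\cdot{}$, so its formal trace does not depend on $A$. Formally, then, the divergence of $X$ is $\Tr K$ plus a constant. The derivative along $X$ of the logarithm of the gluino Pfaffian is $\frac12\Tr(\Dir^{-1}\ad\slashed X)$, taken on four-component spinors. The infinitesimal Jacobian condition says that these two traces cancel.

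\begin{Proposition}\label{Prop:det}
Let $A\in\cA_{E_*}$. Let $R$ be the $L^2$-orthogonal projection onto any finite-dimensional subspace of $C_c^\infty(\R^4;\g)$, and let $K^R$ be $K$ with $\Dir^{-1}$ replaced by $R\Dir^{-1}R$. Then
\[
\Tr K^R+\tfrac12\Tr\big(R\Dir^{-1}R\,\ad\slashed X\big)=0 .
\]
\end{Proposition}

\begin{proof}
Let $\phi_m$ be an orthonormal basis of the subspace. Define odd elements of $\Cl$ by
\[
P_{mn}=\int\ip{\phi_m}{\Dir^{-1}\phi_n},\qquad\Psi_{mn}=\int\ip{\phi_m}{[\phi_n,\Psi]}=-\Psi_{nm}.
\]
We have $\Dir^{-1}\phi_n\in L^{8/3}$. This follows by the splitting argument of Step 3 above, with $\slashed\pd^{-1}$ and $A\in L^4$ in place of $(-\Delta)^{-1}$ and $\lambda\in L^2$. So we may integrate by parts, and the skew-symmetry of $\Dir$ gives $P_{nm}=-P_{mn}^*$, where $*$ is the conjugate transpose in $M_2(\HH)$.

Since $\gamma_\mu^*=\gamma_\mu$ and $\gamma_{\mu\nu\sigma}^*=-\gamma_{\mu\nu\sigma}$, the degree three part of $P_{mn}$ is symmetric in $m,n$. Only the degree one part $P^\nu_{mn}\gamma_\nu$ survives contraction with $\Psi_{nm}$. Using $\gamma_\mu\gamma_\nu\gamma_\mu=-2\gamma_\nu$, we get
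\[
\Tr K^R=-\tau\big(\gamma_\mu P_{mn}\gamma_\mu\Psi_{nm}\big)=2P^\nu_{mn}\tau(\gamma_\nu\Psi_{nm}).
\]
On the other hand $\int\ip{\phi_n}{[X_\nu,\phi_m]}=-\tau(\gamma_\nu\Psi_{nm})$. So the second term in the statement equals $-\frac12\cdot4P^\nu_{mn}\tau(\gamma_\nu\Psi_{nm})$.
\end{proof}

\section{Proofs of Main Theorems}\label{Sec:Proofs}

\begin{proof}[Proof of Theorem \ref{Thm:1}]
Consider the differential equation
\begin{equation}\label{eq:ODE}
\frac{db}{ds}=V_s(b)=s^{-2}V(sb),\qquad0\le s\le1,
\end{equation}
on the ball $\|b\|<\rho_0$ in $Y$. By Lemma \ref{Lem:Landau}, $V_s(b)$ is analytic in $(s,b)$, including at $s=0$, and $\|V_s(b)\|\le C_0\|b\|^2$. Choose $\rho$ with $2\rho<\rho_0$ and $2C_0\rho\le1$. A solution that takes a value $a$ with $\|a\|<\rho$ at either endpoint then exists on all of $[0,1]$, and satisfies
\[
\|b(s)\|\le\frac{\|a\|}{1-C_0\|a\|}\le2\|a\| .
\]
Define $T$ by $T(b(1))=b(0)$. Both $T$ and the map $b(0)\mapsto b(1)$ are holomorphic on the ball of radius $\rho$ and bounded there by $2\rho$. They are inverse to each other near $0$, and tangent to the identity at $0$. By Cauchy's estimate, their homogeneous parts of degree $n+1$ are bounded by $2\rho^{-n}\|A\|^{n+1}$.

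We now identify $T$ with the Nicolai series. If $b$ solves (\ref{eq:ODE}), then so does $\sigma\mapsto s\,b(s\sigma)$. Hence
\begin{equation}\label{eq:conj}
T\big(s\,b(s)\big)=s\,T\big(b(1)\big)
\end{equation}
whenever $s\,b(s)$ lies in the ball. Differentiating at $s=1$ gives $T'(a)(a+V(a))=T(a)$. This says exactly that $g^{-1}T(gA)$ solves (\ref{eq:defT}). So the homogeneous parts of $T$ are the $T_n$, and the bounds follow.

Next let $a\in Y^1$. By Lemma \ref{Lem:Landau}(2), $\|\pd V_s(b)\|_2\le C_1\|b\|\|\pd b\|_2$. By Gronwall's inequality the solution exists in $Y^1$ on the whole interval, with no further smallness assumption, and it depends holomorphically on $a\in Y^1$. So both series converge in $\dot H^1$ on the same disc in $g$. By (\ref{eq:XV}),
\[
s\frac{d}{ds}S\big(s\,b(s)\big)=2S\big(s\,b(s)\big).
\]
Thus $S_s(b(s))$ is constant, and $S_0(T(a))=S(a)$. Taking $a=gA$ finishes the proof.
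\end{proof}

\begin{proof}[Proof of Theorems \ref{Thm:2} and \ref{Thm:3}]
We first prove both theorems with $E_*$ replaced by an arbitrary finite $E\le E_*$. Then we bound $E_*$.

\emph{Small action.} We have $\dot H^1\subset L^{4,2}$ and $\tau_\theta$ is real. So $T$ is a real analytic diffeomorphism between neighborhoods of $0$ in $\cA_L$. Choose a small $\delta<E$, and let $U$ be the neighborhood of $0$ that $T$ maps onto $\cB_\delta$. We may assume that Lemma \ref{Lem:slice} applies to $U$.

For $a\in U$, put $a(t)=T^{-1}(e^tT(a))$, which is defined as long as $e^{2t}S(a)<\delta$. By the preceding proof, $\dot a=a+V(a)$. Let $k(t)\in\cG$ solve the linear equation
\[
\dot k=k\,\eps(a(t)),\qquad k(0)=1 .
\]
By (\ref{eq:XV}),
\[
\frac{d}{dt}\big(k\cdot a\big)=k\big(\dot a-\nabla\eps(a)\big)k^{-1}=kX(a)k^{-1}=X(k\cdot a).
\]
Therefore
\begin{equation}\label{eq:lift}
\Phi_t(u\cdot a)=\big(u\,k(t)\big)\cdot a(t),\qquad u\in\cG .
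\end{equation}
In the variable $s=e^t$ we have $a(t)=s\,b(s)$ by (\ref{eq:conj}), and so $dk/ds=k\,s^{-1}\eps(s\,b(s))$. Since $\eps$ vanishes to third order at the origin, this equation is analytic up to $s=0$. Hence $k(t)$ has a limit $k_\infty(a)\in\cG$ as $t\to-\infty$. The limit is analytic in $a$ and equals $1+O(a^3)$.

We claim that $\cG\cdot U=\cA_\delta$. The inclusion $\cG\cdot U\subset\cA_\delta$ holds because $S=S_0\circ T$ on $U$. Conversely, let $A\in\cA_\delta$. By Lemmas \ref{Lem:flow} and \ref{Lem:slice}, $\Phi_tA$ converges to a point of the open set $\cG\cdot U$. So $\Phi_tA\in\cG\cdot U$ for some $t<0$. By (\ref{eq:lift}), the forward trajectory of this point remains in $\cG\cdot U$ as long as its action is less than $\delta$. Thus $A\in\cG\cdot U$.

We can therefore define a real analytic diffeomorphism $\cA_\delta\to\cG\times\cB_\delta$ by
\[
(\su,\sT)(u\cdot a)=\big(u\,k_\infty(a),\,T(a)\big).
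\]
It has properties (1)--(3) of Theorem \ref{Thm:2}. By (\ref{eq:lift}),
\begin{equation}\label{eq:intertwine}
\su\circ\Phi_t=\su,\qquad\sT\circ\Phi_t=e^t\,\sT,\qquad\lim_{t\to-\infty}\Phi_tA=\su(A)\cdot0 .
\end{equation}

\emph{Large action.} Choose $t_0<0$ with $e^{2t_0}E=\delta$. By Lemma \ref{Lem:flow}, $\Phi_{t_0}$ is an equivariant real analytic diffeomorphism from $\cA_E$ onto $\cA_\delta$, with inverse $\Phi_{-t_0}$. Define
\[
(\su,\sT)(A)=\big(\su(\Phi_{t_0}A),\,e^{-t_0}\sT(\Phi_{t_0}A)\big),\qquad A\in\cA_E .
\]
This is a real analytic diffeomorphism onto $\cG\times\cB_E$. By (\ref{eq:intertwine}) it extends the previous map. Properties (1)--(3) and (\ref{eq:intertwine}) carry over directly.

\emph{The chiral map.} Let $\theta=1$, and let $\psi$ be the lower left entry of $\Psi$. Then $X_\mu=\re(e_\mu\psi)$, that is, $\psi=\bar e_\mu X_\mu$. The upper left entry of the equation $\Dir\Psi=\slashed F$ is
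\[
e_\mu\bar e_\nu\nabla_\mu X_\nu=-\sum_ie_i\,(F_{0i}+F_{jk}).
\]
Its real and imaginary parts are
\begin{equation}\label{eq:chiralX}
\nabla\cdot X=0,\qquad(\dd_AX)^+=F_A^+ ,
\end{equation}
and these equations determine $X$. The second one says that $\frac{d}{dt}F^+=F^+$ along the flow. Hence $F^+_{\Phi_tA}=e^tF_A^+$.

For very negative $t$, write $\Phi_tA=u(t)\cdot a(t)$ with $a(t)\in U$. Then $u(t)\to\su(A)$ uniformly, and $e^{-t}a(t)=e^{-t}T^{-1}(e^t\sT(A))\to\sT(A)$ in $\dot H^1$. So
\[
F_A^+=u(t)\,e^{-t}F^+_{a(t)}\,u(t)^{-1}\longrightarrow\su(A)\big(\dd\,\sT(A)\big)^+\su(A)^{-1}
\]
in $L^2$, which proves (\ref{eq:closed}). Since $\slashed\pd$ is invertible, $a\mapsto(\dd a)^+$ is an isomorphism from $\cA_L$ onto the self-dual forms in $L^2$. It satisfies $\|(\dd a)^+\|_2^2=S_0(a)$. The rest of Theorem \ref{Thm:3} follows.

\emph{Bounds on the threshold.} The lower bound is Lemma \ref{Lem:coercive}. For the upper bound, note that (\ref{eq:coercive}) for $\g$ implies (\ref{eq:coercive}) for the subalgebra $\mathfrak{su}(2)$ of a long root, whose induced inner product has our normalization. So we may take $G=SU(2)$. Suppose that $E_*>16\pi^2$, and fix a finite $E$ with $16\pi^2<E\le E_*$.

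We use the notation of the example in the introduction. Let $w_0$ be smooth, with $w_0=0$ for $y\le-L$ and $w_0=1$ for $y\ge L$. Then $\beta=w_0'+2w_0(1-w_0)$ has compact support, and
\[
\int\beta^2=\int\big(w_0'-2w_0(1-w_0)\big)^2+\tfrac43 .
\]
Taking for $w_0$ a cutoff of $(1+e^{-2y})^{-1}$ makes the integral on the right as small as we wish. By (\ref{eq:Riccati}), we may thus assume that the invariant self-dual form $B$ corresponding to $\beta$ has $\|B\|_2^2<E$.

By what we have proved, there is a unique $A\in\cA_E$ with $\su(A)=1$ and $F_A^+=B$. The equations (\ref{eq:chiralX}) are covariant under rotations and constant gauge transformations. By (\ref{eq:intertwine}), so is the condition $\su=1$. By uniqueness, $A$ is invariant, and so has the form (\ref{eq:ansatz}). Its profile solves $w'+2w(1-w)=\beta$. Since $A\in L^4$ and $F\in L^2$, we have $w\in L^4$ and $w'\in L^2$, so $w$ tends to zero at both ends.

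For $y\le-L$ the equation is $w'=-2w(1-w)$, and its only solution tending to zero at $-\infty$ is $w=0$. Hence $w=w_0$ everywhere. But $w_0$ tends to $1$ at $+\infty$, a contradiction. So $E_*\le16\pi^2$, and we may take $E=E_*$ above.
\end{proof}

\begin{Remark}
We have not determined $E_*$ exactly. For $G=SU(2)$ the lower bound improves to $9\pi^2$. Indeed, $\sum_{\mu<\nu}|[\psi_\mu,\psi_\nu]|^2$ is invariant under rotations of the index $\mu$. Since $\dim\g=3$, a rotation makes $\psi_0=0$. So $\frac38$ may be replaced by $\frac13$ in (\ref{eq:38}), and $3E$ by $\frac83E$ in (\ref{eq:lambda}).

Some restriction on the action is unavoidable for any version of the map. If $S=S_0\circ\sT$ and $\sT$ is a submersion, then $S$ has no critical points of positive action. But the trivial $SU(2)$-bundle over $S^4$ carries nonflat Yang-Mills connections \cite{SSU}.
\end{Remark}

\begin{Remark}\label{Rem:limits}
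The map $\sT$ is the analytic continuation of the series whose Jacobian is computed, order by order, in \cite{ALMNPP,LR2}. Proposition \ref{Prop:det} gives the infinitesimal form of that computation for large fields, with a regularized propagator. It is not an identity between renormalized determinants, which we have not constructed.

Likewise, a typical field for the free Gaussian measure is a distribution of infinite action. So our theorems do not assert that the perturbation series of correlation functions converge. Finally, Theorems \ref{Thm:2} and \ref{Thm:3} are restricted to the topologically trivial sector of the four-dimensional $\mathcal N=1$ theory. For the other theories we have proved only Theorem \ref{Thm:1}.
\end{Remark}

\end{document}
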